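\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Smooth Hamiltonian diffeomorphisms of $\C P^n$ with arbitrarily slow growth of periodic orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On the two-sphere, the number of periodic orbits of a Hamiltonian diffeomorphism is either finite or grows at least quadratically with the period. Albach, Hryniewicz and Oancea asked whether this dichotomy holds in higher dimensions, in particular on $\C P^n$. We show that it does not. Given $n\geq 4$, an increasing sequence of integers $q_k$ of superpolynomial growth and positive integers $m_k$, we construct a $C^\infty$ Hamiltonian diffeomorphism of $\C P^n$ whose periodic orbits are $n+1$ fixed points and, for each $k$, exactly $2m_k$ orbits of minimal period $q_k$. Thus the number of orbits of period at most $T$ can (i) tend to infinity arbitrarily slowly, or (ii) be asymptotic to $T^a$ for any $a>0$. We obtain similar examples for closed characteristics on strictly convex $C^\infty$ hypersurfaces in $\R^{2n}$, $n\geq 5$.
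\end{abstract}

\tableofcontents

\section{Introduction}

\noindent\textbf{Convention.}
The word ``smooth'' always means $C^\infty$. For a diffeomorphism $\phi$, we write $\cP_\phi(T)$ for the number of its periodic orbits of minimal period at most $T$.

\medskip
\noindent\textbf{Backgrounds.}
By a theorem of Franks \cite{franks}, a Hamiltonian diffeomorphism of $S^2$ has either two or infinitely many periodic points. In the second case there is a lower bound on their growth. Franks and Handel \cite{fh} proved a linear bound, and Albach \cite{albach} proved that
\begin{equation}\label{quadratic}
\liminf_{T\to\infty}\frac{\log \cP_\phi(T)}{\log T}\geq 2 .
\end{equation}

In higher dimensions, such results are known when $\phi$ has an additional orbit which is detected by Floer homology.
\begin{itemize}
\item Ginzburg and G\"urel \cite{gg} showed that a hyperbolic fixed point in $\C P^n$ forces infinitely many periodic orbits.
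\item Shelukhin \cite{shelukhin} proved a homological form of the conjecture of Hofer and Zehnder \cite[p.~263]{hz}. If a Hamiltonian diffeomorphism of $\C P^n$ has more than $n+1$ fixed points, counted with the ranks of their rational local Floer homology, then every large prime is a minimal period. Hence $\cP_\phi(T)$ grows at least like $T/\log T$.
\end{itemize}
For recent results on multiplicity and growth for Reeb flows, see \cite{cgg,fp}.

Albach, Hryniewicz and Oancea asked whether every Hamiltonian diffeomorphism of a closed symplectic manifold either has finitely many periodic orbits or satisfies (\ref{quadratic}), and they suspected a positive answer \cite[Problem 1]{aho}. They proposed $\C P^n$ as a test case \cite[Problem 3]{aho}.

\medskip
\noindent\textbf{Main results.}
We answer both questions negatively. Fix integers $2\leq q_1<q_2<\cdots$ such that
\begin{equation}\label{sparse}
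\lim_{k\to\infty}\frac{\log q_k}{\log k}=\infty ,
\end{equation}
and arbitrary integers $m_k\geq 1$.

\begin{thm}\label{thm-main}
For every $n\geq 4$, there is a smooth Hamiltonian diffeomorphism of $\C P^n$ which has $n+1$ fixed points, exactly $2m_k$ periodic orbits of minimal period $q_k$ for each $k\geq 1$, and no other periodic point. (See Section \ref{subsec-cpn}.)
\end{thm}

\begin{cor}\label{cor-main}
Let $n\geq 4$.
\begin{enumerate}
\item[(i)] For every function $f\colon[1,\infty)\to[0,\infty)$ tending to infinity, there is a smooth Hamiltonian diffeomorphism $\phi$ of $\C P^n$ with infinitely many periodic orbits such that $\cP_\phi(T)\leq n+1+f(T)$ for all $T$.
\item[(ii)] For every $a>0$, there is one such that $\cP_\phi(T)/T^a\to 1$ as $T\to\infty$.
\end{enumerate}
\end{cor}

Thus the dichotomy cannot be repaired by replacing (\ref{quadratic}) with a weaker rate. The same phenomenon occurs on convex energy levels.

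\begin{thm}\label{thm-convex}
For every $n\geq 5$, there is a smooth closed hypersurface in $\R^{2n}$ with positive definite second fundamental form whose prime closed characteristics consist of $n$ circles and, for each $k\geq1$, a further $2m_k$ orbits with actions between $q_k/2$ and $2q_k$. (See Section \ref{subsec-convex}.)
\end{thm}

The examples are obtained by modifying a Diophantine rotation near an invariant $4$-torus $\T^3\times\T$. The construction has four parts.
\begin{enumerate}
\item We write the rotation as the composition of two commuting maps. The first rotates the last circle by a variable angle, which has denominator $q_k$ on the $k$-th member of a sequence of slabs. The second is the time-one map of a flow.
\item We stop this flow at $2m_kq_k$ points of the $k$-th slab. The first map permutes these points in cycles of length $q_k$. To exclude other periodic orbits, we keep a dense set of invariant Lagrangian tori with the original direction of rotation on $\T^3$.
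\item Rest points make the actions of the nearby tori singular. We place the rest points over two points of $\T^3$, with mirror local models, so that the leading singularities cancel exactly.
\item The remaining errors still vanish only to finite order. Our local models are infinitely flat in the momenta, so the averages of these errors can be cancelled by \emph{smooth} counter terms. Each cancellation improves the order by a fixed amount, and Borel summation gives a $C^\infty$ Hamiltonian, also where the slabs accumulate.
\end{enumerate}

Several ingredients have classical origins. Stopping an irrational flow at a point gives the Stepanoff flows \cite{oxtoby}. Local modifications with a mirror symmetry go back to Wilson \cite{wilson}, and to Ginzburg \cite{ginzburg} and Herman \cite{herman} for Hamiltonian systems. Counter terms are a standard device in KAM theory \cite{moser}. The proofs below do not rely on results from these papers.

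\begin{rem}
Shelukhin's theorem, applied to the iterates, shows that the orbits of period $q_k$ in Theorem \ref{thm-main} have trivial rational local Floer homology. We make no claim about non-degenerate maps, about $\C P^2$ and $\C P^3$, or about aspherical manifolds \cite[Problem 2]{aho}.
\end{rem}

\noindent\textbf{Organization of paper.}
Section \ref{sec-flat} fixes the arithmetic data and solves a cohomological equation with estimates. Section \ref{sec-model} introduces the local models and a family of tori, which defines a continuous Hamiltonian. Section \ref{sec-smooth} corrects the tori so that this Hamiltonian becomes smooth. Section \ref{sec-orbits} determines the periodic orbits and proves the main results.

\section{Flat functions and small divisors}\label{sec-flat}

This section prepares the classes of functions used in the construction.

\subsection{Notations and conventions}

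Let $\T=\R/\Z$, and let $\|\cdot\|$ be the distance to $\Z$. We write points of $\T^4$ as $X=(x,s)$, where $x=(t,\theta)\in\T\times\T^2$. Fix a smooth function $\chi\colon\R\to[0,1]$ which equals $1$ on $[-1,1]$ and is supported in $(-2,2)$.

For a bounded function $e\geq 0$ and $a\in\R$, the notation
\[ f\lesssim e^a \]
means that \emph{for every $\delta>0$ there is a constant $C_\delta$ such that $|f|\leq C_\delta e^{a-\delta}$}. In particular, logarithmic factors are ignored. We often use the following elementary fact.
\begin{itemize}
\item[(E)] Let $f$ be smooth on the complement of a closed set $A$. If $f$ and all its derivatives tend to $0$ on approaching $A$, then the extension of $f$ by zero is smooth.
\end{itemize}

\subsection{Arithmetic data}

By the Borel--Cantelli lemma, almost every $(\alpha,\beta)\in\R^2\times\R$ satisfies, for every $\delta>0$,
\[ \|j\cdot\alpha+l\beta\|\geq c_\delta\bigl((1+|j|)^2(1+|l|)\bigr)^{-1-\delta}\qquad\bigl(0\neq(j,l)\in\Z^2\times\Z\bigr) \]
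with some $c_\delta>0$. We fix such a pair. Then $1,\alpha_1,\alpha_2,\beta$ are linearly independent over $\mathbb{Q}$. For $N,L\geq1$, the $O(N^2L)$ points $j\cdot\alpha+l\beta\in\T$ with $|j|\leq N$, $|l|\leq L$ are separated by a constant times $(N^2L)^{-1-\delta}$. Comparing with a harmonic sum, we get for every $\delta>0$
\begin{equation}\label{divisors}
\sum_{|j|\leq N,\ |l|\leq L,\ (j,l)\neq0}\|j\cdot\alpha+l\beta\|^{-1}\leq C_\delta (N^2L)^{1+\delta}.
\end{equation}

Let $J_k\subset\R$ be the open interval with center $1/k$ and radius $1/(10k^2)$. The intervals with the same centers and twice the radii have disjoint closures.

\begin{lem}\label{lem-nu}
There is a smooth function $\nu\colon\R\to\R$ such that $\nu(0)$ is irrational and, for each $k$, $\nu$ is constant on $J_k$, equal to a fraction whose denominator in lowest terms is $q_k$.
\end{lem}

\begin{proof}
Suppose that $q$ has $i$ distinct prime factors. By inclusion and exclusion, $N$ consecutive integers contain at least $2^{-i}N-2^i$ integers prime to $q$. Since $4^i=O(q^{1/2})$, there are fractions $\nu_k$ with exact denominator $q_k$ such that $\nu_k-\sqrt2=O(q_k^{-1/2})$. Put
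\[ \nu(a)=\sqrt2+\sum_{k}(\nu_k-\sqrt2)\,\chi\bigl(10k^2(a-1/k)\bigr). \]
By (\ref{sparse}), the series converges with all derivatives.
\end{proof}

\begin{defi}
Consider a function whose variables include $s\in\T$ and a point $I=(I_1,\dots,I_4)\in\R^4$, sometimes denoted by $P$. We call it \emph{adapted} if it is $1/q_k$-periodic in $s$ for $I_3\in J_k$, and independent of $s$ for $I_3\notin\bigcup_kJ_k$.
\end{defi}

Derivatives of a smooth adapted function are adapted, because $\R\setminus\bigcup_kJ_k$ is the closure of its interior.

\subsection{Tempered functions}

We call a bounded smooth function $e\geq0$ \emph{tempered} if each of its derivatives is $\lesssim e$. Put $\gamma(r)=\exp(-1/r^2)$ and $\gamma(0)=0$. If $d$ is smooth and bounded with all its derivatives, then $\gamma\circ d$ is tempered.

Fix a regularized maximum $M\colon[0,\infty)^2\to[0,\infty)$. This means that $M$ is homogeneous of degree one, smooth away from the origin, non-decreasing in each variable, and $M(a,b)=\max(a,b)$ unless $b/2<a<2b$. Then $\max\leq M\leq2\max$. By the chain rule and (E), $M(e_1,e_2)$ is tempered if $e_1$ and $e_2$ are.

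\begin{lem}\label{lem-slow}
Let $e$ be tempered on a convex set. If $\rho>0$ is small enough, $e(z)\leq\rho$ and $|z'-z|\leq\rho^{1/5}$, then $|e(z')-e(z)|\leq\rho^{9/8}$.
\end{lem}

\begin{proof}
The function $e^{1/10}$ is Lipschitz, so $e\leq2\rho$ on the segment from $z$ to $z'$. There $de\lesssim\rho$, and hence $e(z')-e(z)\lesssim\rho^{6/5}$.
\end{proof}

Let $z_k=(0,0,1/k,0)\in\R^4$ and $Z=\{0\}\cup\{z_k\mid k\geq1\}$.

\begin{lem}\label{lem-eps}
There are tempered functions $\eps_0(I)$ on $\R^4$ and $\eps(I,s)$ on $\R^4\times\T$ such that:
\begin{enumerate}
\item[(i)] $\eps$ is adapted, $\eps\geq\eps_0$, and both equal a positive constant outside a compact set.
\item[(ii)] $\eps_0^{-1}(0)=Z$, and $\eps^{-1}(0)=(\{0\}\times\T)\cup\bigcup_k\{(z_k,s)\mid m_kq_ks\in\Z\}$.
\item[(iii)] $\partial_I\eps=0$ wherever $\eps>4\eps_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a smooth function $d\colon\R^4\to[0,1]$ with zero set $Z$ which equals $1$ outside a compact set, and put $\eps_0=\gamma\circ d$. Let $O_k$ be the open ball of radius $1/(10k^2)$ about $z_k$. Choose $0<a_k\leq\exp(-m_kq_k)$ such that $2a_k<\eps_0$ on $\partial O_k$, and put
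\[ e_k(s)=a_k\,\gamma\bigl(\sin(\pi m_kq_ks)\bigr). \]
The functions $e_k$ are tempered with constants independent of $k$, because $(m_kq_k)^ia_k^\delta$ is bounded in $k$ for all $i$ and $\delta>0$. Define $\eps=M(\eps_0,e_k)$ on $O_k\times\T$ and $\eps=\eps_0$ elsewhere. The two formulas agree near $\partial O_k\times\T$. The function $\eps$ is continuous, and its derivatives on $\{\eps>0\}$ are $\lesssim\eps$. By (E) it is tempered. Properties (i) and (ii) are clear. If $\eps>4\eps_0$ at a point, then this point lies in some $O_k\times\T$ and $e_k>2\eps_0$ there. Thus $\eps=e_k(s)$ nearby, which proves (iii).
\end{proof}

These properties persist when both functions are multiplied by the same positive constant. This constant will be fixed in Lemma \ref{lem-mean}.

\subsection{Symbols and the cohomological equation}

Our tori will be indexed by $(c,I)\in\R\times\R^4$. Put
\[ \lambda(c,I)=\bigl(c^2+\eps_0(I)^2\bigr)^{1/2},\qquad \Sigma=\lambda^{-1}(0)=\{0\}\times Z. \]
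We give $\partial_c,\partial_t,\partial_{\theta_i}$ the weights $1,\frac12,\frac14$, and $\partial_{I_i},\partial_s$ the weight $0$. For a product $\partial$ of these derivatives, possibly empty, $w(\partial)$ is the sum of the weights.

\begin{defi}
Let $f(c,I,X)$ be a smooth adapted function, defined whenever $\lambda>0$ is sufficiently small. We write $f\in\cS^a$ if $\partial f\lesssim\lambda^{a-w(\partial)}$ for every $\partial$. We write $f\in\cL^a$ if $\int_{\T^3}|\partial f|\,dx\lesssim\lambda^{a-w(\partial)}$ for every $\partial$, uniformly in $s$.
\end{defi}

Statements about these classes are required only for sufficiently small $\lambda$. We have $\cS^a\cS^b\subset\cS^{a+b}$ and $c/\lambda\in\cS^0$. The cutoff functions $\chi(\lambda/\lambda_1)$ satisfy the estimates of $\cS^0$ uniformly in $\lambda_1>0$. We use the operators
\[ D=\partial_t+\alpha\cdot\partial_\theta+(\beta-\nu(I_3))\partial_s,\qquad \nabla f=(\partial_{\theta_1}f,\partial_{\theta_2}f,\partial_sf,0)\in\R^4. \]

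\begin{lem}\label{lem-cohom}
Let $E(c,I,X)$ be smooth and adapted, with zero mean over $\T^4$. Then $DU=E$ has a smooth adapted solution $U=D^{-1}E$. The linear operator $D^{-1}$ acts separately for each $(c,I)$, and it commutes with all derivatives. If $E\in\cL^a$, then $D^{-1}E\in\cS^{a-1/2}$.
\end{lem}

\begin{proof}
Let $E_{j,l}(c,I,t)$ be the Fourier coefficients of $E$ in $(\theta,s)$, and put $\omega=j\cdot\alpha+l(\beta-\nu(I_3))$. For $l\neq0$, the coefficient $E_{j,l}$ vanishes unless $I_3$ belongs to one of the finitely many $J_k$ with $q_k\mid l$. On such an interval $\omega$ is constant and $\|\omega\|=\|j\cdot\alpha+l\beta\|$. For $l=0$ the same holds for all $I$. On these sets we define, for $(j,l)\neq0$,
\[ U_{j,l}(t)=\frac{1}{e^{2\pi i\omega}-1}\int_0^1e^{2\pi i\omega\tau}E_{j,l}(t+\tau)\,d\tau , \]
and elsewhere we put $U_{j,l}=0$. Let $U_{0,0}$ be the primitive of $E_{0,0}$ with zero mean. Then $\partial_tU_{j,l}+2\pi i\omega U_{j,l}=E_{j,l}$, and these formulas commute with differentiation. By (\ref{divisors}), the Fourier series with coefficients $U_{j,l}$ converges locally with all derivatives to an adapted solution $U$.

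If $E\in\cL^a$, integration by parts gives
\[ \int_\T|E_{j,l}|\,dt\leq C_\delta\lambda^{a-\delta}(1+\lambda^{1/4}|j|)^{-4}(1+|l|)^{-3}. \]
We sum over dyadic values $N,L\geq1$ and use (\ref{divisors}). For small $\delta$ we get
\[ |U|\leq C_\delta'\lambda^{a-\delta}\sum_{N,L}(N^2L)^{1+\delta}(1+\lambda^{1/4}N)^{-4}L^{-3}\leq C_\delta''\lambda^{a-1/2-2\delta}. \]
The same argument applies to $\partial E\in\cL^{a-w(\partial)}$.
\end{proof}

\section{The model and its invariant tori}\label{sec-model}

In this section, we define a model Hamiltonian in which $I$ is a frozen parameter. Its Hamilton--Jacobi equation gives a family of tori filling the phase space.

\subsection{Two mirror models}

For $|r|<1$ and $(I,s)\in\R^4\times\T$, put
\[ \mu(r,I,s)=M(\gamma(r),\eps(I,s)),\qquad B=r\mu,\qquad B_0(r)=r\gamma(r). \]
The function $\mu$ is tempered, so all derivatives of $B$ are $\lesssim\mu$. Moreover $B$ is odd in $r$, and
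\begin{gather}
\partial_rB\geq\mu\geq\max(|B|,\eps),\qquad \mu\lesssim|B|+\eps, \label{B1}\\
B=B_0\ \text{ if }\gamma(r)\geq2\eps,\qquad |B|,|B_0|<4\eps\ \text{ if }\gamma(r)<2\eps. \label{B2}
\end{gather}
For the last estimate in (\ref{B1}), note that either $\mu\leq4\eps$ or $\mu=\gamma(r)\lesssim|r|\gamma(r)$.

Fix two distinct points $x_+,x_-\in\T^3$. Let $v\colon\T^3\to[0,\infty)$ be smooth, vanish only at $x_\pm$, and equal $t^2+|\theta|^4$ in coordinates centered at $x_\pm$. For small $v_0>0$, the set $\{v<v_0\}$ has two components $N_\pm\ni x_\pm$, and
\begin{equation}\label{volume}
\operatorname{vol}\{x\in N_\pm\mid v(x)<a\}=\kappa a\quad(0\leq a\leq v_0),\qquad\kappa=\pi^2/2 .
\end{equation}
For $|y|\leq1/2$, put $r_\pm(y)=\pm\log(1\pm y)$, so that $dr_\pm=dy/(1\pm y)$. When we work over $N_\pm$ and $f$ is a function of $(r,I,s)$, we abbreviate $f(r_\pm(y),I,s)$ by $f[y,I]$. The two models are
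\[ K_\pm=(y\pm1)v(x)+B[y,I]\qquad(x\in N_\pm,\ |y|\leq1/2). \]
We have $\partial_yK_\pm\geq v+\frac23\mu$, which is positive unless $v=y=\eps=0$.

We take $v_0$ so small that $2v_0<|B_0(r_\pm(y))|$ for $|y|=1/2$. Choose a smooth function $K^0(x,y)$ on $\T^3\times\R$ such that:
\begin{itemize}
\item $K^0=(y\pm1)v+B_0(r_\pm(y))$ for $x\in N_\pm$ and $|y|\leq1/2$.
\item $K^0=y$ for $|y|\geq2$, and $\partial_yK^0>0$ except at $(x_\pm,0)$.
\end{itemize}
To obtain it, extend the first formula monotonically in $y$ over a neighborhood of $\overline{N_\pm}$, and patch it to the function $y$ by a partition of unity in $x$. Let $y=h(c,x)$ be the solution of $K^0=c$.

Put $c_0=v_0/100$. We assume that $\eps\leq c_0$, and that $2\eps\leq\gamma(r_\pm(y))$ for $|y|=1/2$. For $|c|\leq2c_0$ and $x\in N_\pm$, the equation $K_\pm=c$ has a unique solution $y=H_\pm(c,I,X)\in(-\frac12,\frac12)$. By (\ref{B2}),
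\begin{equation}\label{H-support}
H_\pm=h\quad\text{if }v\geq2(|c|+4\eps).
\end{equation}
We can therefore define a function on $\R\times\R^4\times\T^4$ by
\[ H=\begin{cases}h+\chi(c/c_0)(H_\pm-h)&\text{if }x\in N_\pm,\\ h&\text{otherwise.}\end{cases} \]

\begin{lem}\label{lem-mean}
After multiplying $\eps$ and $\eps_0$ by a small constant, the following hold.
\begin{enumerate}
\item[(i)] $H$ is continuous and adapted, and $H=c$ for $|c|\geq2$. For $(c,I)\notin\Sigma$, it is smooth and $\partial_cH>0$.
\item[(ii)] $V(c):=\int_{\T^3}H\,dx$ is independent of $(I,s)$, and $V$ is an increasing diffeomorphism of $\R$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By the implicit function theorem, only the inequality $\partial_cH>0$ for $c_0\leq|c|\leq2c_0$ needs proof. As the constant tends to $0$, $B$ tends to $B_0$ in $C^1$. Hence $H_\pm$ tends to $h$ in $C^1$ on this region, and the inequality follows.

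(ii) Let $|c|\leq2c_0$, and write $a_+=\max(a,0)$. We compute the signed volume between the graphs of $H_\pm$ and $h$ by integrating first in $x$. Only those $y$ with $\gamma(r_\pm(y))<2\eps$ contribute. For them, (\ref{volume}) shows that the slices of $\{K_+<c\}$ and $\{K_->c\}$ have volumes $\kappa(c-B)_+/(1+y)$ and $\kappa(B-c)_+/(1-y)$. Thus
\begin{align*}
\int_{N_+}(H_+-h)\,dx&=\kappa\int\bigl((c-B)_+-(c-B_0)_+\bigr)\,dr,\\
\int_{N_-}(H_--h)\,dx&=-\kappa\int\bigl((B-c)_+-(B_0-c)_+\bigr)\,dr.
\end{align*}
The sum is $\kappa\int(B_0-B)\,dr$, which vanishes because the integrand is odd. Hence $V(c)=\int h\,dx$. Computing $V$ at some $I\notin Z$, we see that it is smooth with $V'>0$. Finally, $V(c)=c$ for $|c|\geq2$.
\end{proof}

\subsection{Estimates}

Put $\Lambda=|c|+\eps(I,s)+v(x)$, so that $\Lambda\geq\lambda$. We call a set of points $(c,I,X)$ \emph{narrow} if $\Lambda\lesssim\lambda$ on it. Let $\cE^a$ be the set of functions in $\cS^a$ with narrow support. By (\ref{volume}),
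\begin{equation}\label{EL}
\cE^a\subset\cL^{a+1}.
\end{equation}

\begin{lem}\label{lem-H}
For small $\lambda$ and $x\in N_\pm$, we have
\[ \mu[H,I]\lesssim\Lambda,\qquad C^{-1}\Lambda\leq\frac1{\partial_cH}\lesssim\Lambda \]
with a constant $C$. Moreover $H\in\cS^0$, $\partial_cH\in\cL^0$ and $\partial_IH\in\cE^0$.
\end{lem}

\begin{proof}
On the graph $y=H$ we have $B=c-(y\pm1)v$ and $1/\partial_cH=\partial_yK_\pm=v+r_\pm'\,\partial_rB$. The first estimates follow from (\ref{B1}).

Regard $K_\pm-c$ as a function of $(y,c,v,I,s)$. On the graph, any derivative of it which contains $i$ differentiations in $(c,v)$ is $\lesssim\Lambda^{1-i}$. Differentiate the equation $K_\pm=c$ and divide by $\partial_yK_\pm\geq C^{-1}\Lambda$. By induction on the order, any derivative of $H$ which contains $i$ differentiations in $(c,v)$ is $\lesssim\Lambda^{-i}$. Since $\partial v=O(\Lambda^{1-w(\partial)})$, the chain rule gives
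\[ \partial H\lesssim\Lambda^{-w(\partial)}. \]
This also holds outside $N_\pm$, where $H=h$ is smooth. It implies $H\in\cS^0$. It also implies $\partial_cH\in\cL^0$, because $\int_{\T^3}\Lambda^{-1}dx=O(\log(1/\lambda))$ by (\ref{volume}).

If $\partial_IH\neq0$, then $\eps\leq4\eps_0$ by Lemma \ref{lem-eps} (iii), and $v\leq2(|c|+4\eps)$ by (\ref{H-support}). So the support of $\partial_IH$ is narrow.
\end{proof}

Choose a smooth function $\zeta\colon\R^4\to[0,1]$ with compact support which equals $1$ near $Z$. For $(c,I)\notin\Sigma$, define
\[ S^0=\zeta(I)\,D^{-1}(H-V). \]
This function is adapted, and it vanishes when $(c,I)$ is outside a compact set.

\begin{lem}\label{lem-S0}
The following hold.
\begin{enumerate}
\item[(i)] $\partial_cS^0\in\cS^{-1/2}$, $\partial_IS^0\in\cS^{1/2}$ and $\nabla S^0\in\cS^0$.
\item[(ii)] $\nabla S^0$ extends continuously over $\Sigma\times\T^4$, and $\sigma_\pm(I,s):=\nabla S^0(0,I,x_\pm,s)$ is smooth and adapted on $\R^4\times\T$.
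\item[(iii)] For $x\in N_\pm$ and small $\lambda+v$, we have $\nabla S^0-\sigma_\pm\lesssim(\lambda+v)^{1/4}$. On any narrow set over $N_\pm$, the function $\nabla S^0-\sigma_\pm$ satisfies the estimates of $\cS^{1/4}$.
\end{enumerate}
\end{lem}

\begin{proof}
The first two claims of (i) follow from Lemma \ref{lem-cohom}, Lemma \ref{lem-H} and (\ref{EL}). In particular,
\begin{equation}\label{dc}
\partial_c\partial\nabla S^0\lesssim\lambda^{-3/4-w(\partial)} .
\end{equation}
If $w(\partial)>0$, then $w(\partial)\geq1/4$. Integrating (\ref{dc}) from $c$ away from $0$, up to a fixed value of $|c|$, we obtain
\begin{equation}\label{dpos}
\partial\nabla S^0\lesssim\lambda^{1/4-w(\partial)}\qquad(w(\partial)>0).
\end{equation}
If $w(\partial)=0$, then (\ref{dc}) gives a bound $C|c|^{-4/5}$, which is integrable. Hence $\partial\nabla S^0$ converges uniformly in $(I,X)$ as $c\to0$ from either side. The two limits agree for $I\notin Z$, and so everywhere. This proves (ii) and the rest of (i).

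For (iii), put $\rho=\lambda+v$ and let $w(\partial)=0$. Keeping $(I,s)$ fixed, move along the path
\[ (c,x)\to(\rho,x)\to(\rho,x_\pm)\to(0,x_\pm). \]
On the first and third parts, the change of $\partial\nabla S^0$ is $\lesssim\rho^{1/4}$ by (\ref{dc}). On the second part, $t$ changes by at most $\rho^{1/2}$ and $\theta$ by at most $\rho^{1/4}$, so (\ref{dpos}) gives the same bound. Thus $\partial(\nabla S^0-\sigma_\pm)\lesssim\rho^{1/4}$. On a narrow set $\rho\lesssim\lambda$, and the derivatives of positive weight are covered by (\ref{dpos}).
\end{proof}

\subsection{From tori to a Hamiltonian}

\begin{defi}
A \emph{correction} is a function $U\in\cS^{3/4}$ such that $DU\in\cE^{1/4}$.
\end{defi}

We always multiply a correction by $\chi(\lambda/\lambda_1)$ with a sufficiently small $\lambda_1$, and extend it by zero. This operation commutes with $D$ and changes nothing near $\Sigma$. Given a correction $U$ and a constant $\eta\in(0,1]$, put $S=S^0+U$ and
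\[ Y=V(c)+DS,\qquad \Phi(c,I,X)=(Y,\ I+\eta\nabla S,\ X). \]
For small $\lambda$ we have $Y=H+DU$. So $\Phi$ extends continuously to $\R\times\R^4\times\T^4$. We denote the coordinates on its target by $(y,P,X)$.

\begin{prop}\label{prop-Phi}
There is $\eta>0$ such that the following hold for every correction.
\begin{enumerate}
\item[(i)] $\Phi$ is a homeomorphism, and a diffeomorphism off $\Sigma\times\T^4$. For small $\lambda$, each derivative of $\Phi^{-1}$ at $\Phi(c,I,X)$ is bounded by a power of $1/\lambda$.
\item[(ii)] The point $P=I+\eta\nabla S$ satisfies $P_3\in J_k$ if $I_3\in J_k$, and $P_3=I_3$ if $I_3\notin\bigcup_kJ_k$.
\item[(iii)] Define $K$ by $K\circ\Phi=V(c)$. Then $K$ is continuous and adapted, and $K=y$ outside a compact set. Off $\Gamma:=\Phi(\Sigma\times\T^4)$, it is smooth and $\partial_yK>0$.
\end{enumerate}
\end{prop}

\begin{proof}
We first arrange that, off $\Sigma\times\T^4$,
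\begin{equation}\label{twist}
\eta|\partial_I\nabla S|\leq\tfrac12,\qquad 4\eta\,|\partial_IY|\,|\partial_c\nabla S|<\partial_cY .
\end{equation}
For small $\lambda$ we have $\partial_I\nabla S\lesssim\lambda^{1/4}$. Outside a narrow set, $\partial_IY=0$ and $\partial_cY=\partial_cH>0$. On this narrow set,
\[ |\partial_IY|\,|\partial_c\nabla S|\lesssim\lambda^{-3/4},\qquad \partial_cY-\partial_cH\lesssim\lambda^{-3/4},\qquad 1/\partial_cH\lesssim\lambda. \]
Thus (\ref{twist}) holds for $\lambda<\lambda_2$, where $\lambda_2$ depends on $U$ but not on $\eta$ or $\lambda_1$. For $U=0$ we have $Y=(1-\zeta)V+\zeta H$, so $\partial_cY>0$. By compactness, we can fix $\eta$ so that (\ref{twist}) holds everywhere for $U=0$. For general $U$ it then suffices to take $2\lambda_1<\lambda_2$.

By the first inequality, $\eta\nabla S$ is $\frac12$-Lipschitz in $I$. This holds also at $c=0$, by continuity. So $I\mapsto P$ is a homeomorphism for fixed $(c,X)$, and we may use $(c,P,X)$ as coordinates. In these coordinates, the derivative of $Y$ in $c$ is
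\[ \partial_cY-\eta\,\partial_IY\,(\partial_IP)^{-1}\partial_c\nabla S\geq\tfrac12\partial_cY>0 \]
off $\Sigma\times\T^4$. Since $Y=c$ for $|c|\geq2$, the map $\Phi$ is a homeomorphism, and a diffeomorphism off $\Sigma\times\T^4$. For small $\lambda$, its Jacobian is bounded below and its derivatives are bounded by powers of $1/\lambda$. This proves (i).

Since $S$ is adapted, $\partial_sS=0$ for $I_3\notin\bigcup J_k$. The Lipschitz bound gives
\[ |P_3-I_3|\leq\tfrac12\operatorname{dist}\bigl(I_3,\R\setminus\textstyle\bigcup J_k\bigr), \]
which proves (ii). It follows that composition with $\Phi$ or $\Phi^{-1}$ preserves adapted functions. Assertion (iii) is now clear, since $S$ has bounded support.
\end{proof}

We fix this $\eta$ from now on. The map $I\mapsto I+\eta\sigma_\pm(I,s)$ is a diffeomorphism of $\R^4$ which depends smoothly on $s$ and satisfies the analogue of (ii). We denote its inverse by $P\mapsto Q_\pm(P,s)$.

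\section{Construction of a smooth Hamiltonian}\label{sec-smooth}

In this section, we choose the correction so that $K$ is smooth. Near $x_\pm$, we compare $V^{-1}\circ K$ with the model $K_\pm$, in which $I$ is replaced by $Q_\pm(P,s)$ and a counter term is added.

\subsection{Counter terms and the error}

\begin{defi}
For $a>0$, let $\cG^a_\pm$ be the set of smooth adapted functions $g(r,P,s)$ on $(-1,1)\times\R^4\times\T$ such that $g$ and all its derivatives are $\lesssim\mu^a$, and
\begin{equation}\label{g-support}
\pm B\geq-\eps_0,\qquad \eps\lesssim|B|+\eps_0\qquad\text{on }\{g\neq0\}.
\end{equation}
An \emph{approximation} is a triple $(U,g_+,g_-)$, where $U$ is a correction and $g_\pm\in\cG_\pm^{5/4}$.
\end{defi}

An approximation determines the smooth functions
\begin{equation}\label{Kstar}
K^*_\pm(y,P,X)=(y\pm1)v(x)+(B+g_\pm)[y,Q_\pm(P,s)] .
\end{equation}
Its \emph{error} is $R=K^*_\pm\circ\Phi-c$, defined for $x\in N_\pm$ and small $\lambda+v$. Write $W=DU$ and $Q=Q_\pm(I+\eta\nabla S,s)$. Since $y=H$ solves $K_\pm=c$,
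\begin{equation}\label{error}
R=Wv+(B+g_\pm)[H+W,Q]-B[H,I].
\end{equation}
We have $I=Q_\pm(I+\eta\sigma_\pm,s)$ and $\nabla U\in\cS^{1/2}$. So Lemma \ref{lem-S0} (iii) shows that
\begin{equation}\label{QI}
Q-I\lesssim(\lambda+v)^{1/4},
\end{equation}
and that $Q-I$ satisfies the estimates of $\cS^{1/4}$ on narrow sets.

\begin{lem}\label{lem-narrow}
The error is adapted and has narrow support.
\end{lem}

\begin{proof}
The first claim follows from Proposition \ref{prop-Phi} (ii) and its analogue for $Q_\pm$. Since $W$ has narrow support, it remains to consider points where $W=0$ and $R\neq0$. Put $\rho=\lambda+v$ and $b=\lambda+\rho^{9/8}$.

By (\ref{QI}) and Lemma \ref{lem-slow}, $\eps_0\leq b$ on the segment from $I$ to $Q$. By Lemma \ref{lem-eps} (iii), if $\eps(\cdot,s)$ exceeds $4b$ somewhere on this segment, then it is constant on it. Hence
\begin{equation}\label{alternative}
\eps(Q,s)=\eps(I,s)\qquad\text{or}\qquad\max(\eps(Q,s),\eps(I,s))\leq4b .
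\end{equation}
Note also that a bound $v=O(b)$ implies $\rho=O(\lambda)$ and $b=O(\lambda)$, because $\rho$ is small.

\textit{Case 1.} Suppose that $B[H,Q]\neq B[H,I]$. Then the second alternative in (\ref{alternative}) holds, and $\gamma(r_\pm(H))<8b$ by (\ref{B2}). Thus $|B[H,I]|\leq16b$. Since $B[H,I]=c-(H\pm1)v$, we get $v=O(b)$. Therefore $\Lambda=O(\lambda)$.

\textit{Case 2.} Suppose that $B[H,Q]=B[H,I]$. Then $g_\pm[H,Q]\neq0$. The first condition in (\ref{g-support}) gives $\pm c-(1\pm H)v\geq-b$, so again $v=O(b)$. Hence $v$, $B[H,Q]$ and $\eps_0(Q)$ are $O(\lambda)$. The second condition gives $\eps(Q,s)\lesssim\lambda$, and (\ref{alternative}) gives $\eps(I,s)\lesssim\lambda$. Therefore $\Lambda\lesssim\lambda$.
\end{proof}

For small $\lambda$, we can thus extend $R$ by zero to all $X\in\T^4$. The next lemma will be used to estimate it.

\begin{lem}\label{lem-compose}
Let $f(r,P,s)$ and all its derivatives be $\lesssim\mu^a$, where $a>0$. Suppose that $Y'-H$ and $Q'-I$ satisfy the estimates of $\cS^{1/4}$ on a narrow set over $N_\pm$. Then $f[Y',Q']$ satisfies the estimates of $\cS^a$ there, and $f[Y',Q']-f[H,I]$ satisfies those of $\cS^{a+1/4}$.
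\end{lem}

\begin{proof}
On this set $\mu[H,I]\lesssim\lambda$ by Lemma \ref{lem-H}. By Lemma \ref{lem-slow}, also $\mu[Y',Q']\lesssim\lambda$. Since $Y'$ and $Q'$ satisfy the estimates of $\cS^0$, the first claim follows from the chain rule. For the second, apply the first to the derivatives of $f$ along the segment from $(H,I)$ to $(Y',Q')$, and integrate.
\end{proof}

In particular, the error of the approximation $(0,0,0)$ belongs to $\cE^{5/4}$.

\subsection{Improving an approximation}

The following lemma is the reason for using the flat function $\gamma$ in the models. It produces a given singular average from smooth counter terms.

\begin{lem}\label{lem-control}
Let $a>0$, and let $F(c,I,s)\in\cS^a$ satisfy $\eps\lesssim\lambda$ on its support. Then there are $g'_\pm\in\cG^a_\pm$ such that the function $g'$, equal to $g'_\pm[H,I]$ over $N_\pm$ and to zero elsewhere, belongs to $\cE^a$ and satisfies, for small $\lambda$,
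\[ \int_{\T^3}g'\,\partial_cH\,dx=-F . \]
\end{lem}

\begin{proof}
Cut off $F$ so that it is supported where $\lambda$ is small. Using a partition of unity in $c/\lambda$, write $F=F_++F_-$, where $F_\pm\in\cS^a$ is supported in $\{\pm c\geq-\lambda/2\}\subset\{\pm c\geq-\eps_0\}$. Define
\[ g'_\pm(r,P,s)=\mp\frac1\kappa\,\frac{\partial}{\partial r}\Bigl(F_\pm\bigl(B(r,P,s),P,s\bigr)\Bigr) \]
where $\ell:=\lambda(B,P)$ is positive. This function is adapted and satisfies (\ref{g-support}). On its support, (\ref{B1}) gives $\mu\lesssim\ell\leq2\mu$. Each differentiation of $F_\pm$ in $c$ costs a factor $\ell^{-1}$ and comes with a derivative of $B$, which is $\lesssim\mu$. Hence $g'_\pm$ and all its derivatives are $\lesssim\mu^a$, and they tend to zero as $\ell\to0$. By (E), $g'_\pm\in\cG^a_\pm$.

If $g'_\pm[H,I]\neq0$, then $\pm c-(1\pm H)v\geq-\eps_0$. So $v$ and $B[H,I]$ are $O(\lambda)$, and $\eps\lesssim\lambda$ by (\ref{g-support}). Thus $g'$ has narrow support, and $g'\in\cE^a$ by Lemma \ref{lem-compose}.

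Fix $(c,I,s)$. Over $N_\pm$ the integrand depends on $x$ only through $v$, so by (\ref{volume}) we may replace $dx$ with $\kappa\,dv$. Along $K_\pm=c$ we have $(y\pm1)\,dv+\partial_yK_\pm\,dy=0$, that is,
\[ \partial_cH\,dv=\mp\,dr . \]
At $v=0$ we have $B=c$. At $v=v_0$ we have $\pm B<-\eps_0$, so $F_\pm(B,I,s)=0$. Therefore $\int_{N_\pm}g'\,\partial_cH\,dx=-F_\pm(c,I,s)$.
\end{proof}

\begin{prop}\label{prop-step}
Let $(U,g_+,g_-)$ be an approximation with error $R\in\cE^{1+a}$, where $a\geq1/4$. Then there are
\begin{equation}\label{increment}
U'\in\cS^{a+1/2}\ \text{ with }\ DU'\in\cE^a,\qquad g'_\pm\in\cG_\pm^{1+a},
\end{equation}
such that the error $\widetilde R$ of $(U+U',g_++g'_+,g_-+g'_-)$ belongs to $\cE^{1+a+1/4}$.
\end{prop}

\begin{proof}
\textit{Step 1.} Consider arbitrary increments as in (\ref{increment}). Put $W'=DU'$, and let $\widetilde Q$ be the new value of $Q$. Since $\nabla U'\in\cS^{a+1/4}$, the difference $\widetilde Q-Q$ satisfies the estimates of $\cS^{a+1/4}$. By (\ref{error}),
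\[ \widetilde R-R=W'v+\Bigl((B+g_\pm)[H+W+W',\widetilde Q]-(B+g_\pm)[H+W,Q]\Bigr)+g'_\pm[H+W+W',\widetilde Q]. \]
We work on a narrow set, modulo terms which satisfy the estimates of $\cS^{1+a+1/4}$. Write the middle term as an integral of first derivatives, and apply Lemma \ref{lem-compose}. The part containing $\widetilde Q-Q$ has order $(a+\frac14)+1$, so it can be dropped. The coefficient of $W'$ differs from $\partial_y(B[y,I])|_{y=H}$ by a term of order $5/4$. The last term can be replaced with $g'_\pm[H,I]$. Since $v+\partial_y(B[y,I])|_{y=H}=1/\partial_cH$, we obtain
\begin{equation}\label{linear}
\widetilde R\equiv R+\frac{W'}{\partial_cH}+g'_\pm[H,I].
\end{equation}

\textit{Step 2.} We have $R\,\partial_cH\in\cE^a$. By (\ref{EL}), the function $F=\int_{\T^3}R\,\partial_cH\,dx$ belongs to $\cS^{1+a}$, and $\eps\lesssim\lambda$ on its support. Take $g'_\pm$ and $g'$ from Lemma \ref{lem-control}, and put
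\[ W'=-(R+g')\,\partial_cH\in\cE^a . \]
This function has zero mean. By (\ref{EL}) and Lemma \ref{lem-cohom}, $U'=D^{-1}W'$ belongs to $\cS^{a+1/2}$. For these increments the right-hand side of (\ref{linear}) vanishes. The support of $\widetilde R$ is narrow by Lemma \ref{lem-narrow}, so $\widetilde R\in\cE^{1+a+1/4}$.
\end{proof}

\begin{cor}\label{cor-flat}
There is an approximation whose error belongs to $\cS^a$ for every $a$.
\end{cor}

\begin{proof}
Start from $(0,0,0)$ and apply Proposition \ref{prop-step} with $a=j/4$ for $j=1,2,\dots$. Denote the increments by $U'_j$ and $g'_{\pm,j}$, and put
\[ U=\sum_j\chi(\lambda/\lambda_j)\,U'_j,\qquad g_\pm=\sum_j\chi(\mu/\lambda_j)\,g'_{\pm,j}. \]
The derivatives of the cutoff functions obey bounds of order $0$ which are uniform in $\lambda_j$. So we can let $\lambda_j$ decrease to $0$ so fast that the $j$-th terms of $U$, $DU$ and $g_\pm$ have the following properties.
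\begin{itemize}
\item Their derivatives up to the $j$-th satisfy the estimates of (\ref{increment}) with loss $\delta=1/4$ and constant $2^{-j}$.
\item $\Lambda\leq\lambda^{1-1/j}$ on the support of the term of $DU$, and $\eps\leq(|B|+\eps_0)^{1-1/j}$ on that of $g_\pm$.
\end{itemize}
Then $(U,g_+,g_-)$ is an approximation, the smoothness of $g_\pm$ following from (E). For each $j$, it differs from the sum of the first $j-1$ increments by a triple which satisfies (\ref{increment}) with $a=j/4$. By (\ref{linear}), its error belongs to $\cS^{1+j/4}$.
\end{proof}

\subsection{Smoothness}

From now on, $S$, $\Phi$ and $K$ are those given by the approximation of Corollary \ref{cor-flat}. Put
\[ \Gamma_0=\{\Phi(0,I,x_\pm,s)\mid\eps(I,s)=0\}\subset\Gamma . \]

\begin{prop}\label{prop-smooth}
The function $K$ is smooth. It satisfies $dK=0$ on $\Gamma_0$, and $\partial_yK>0$ off $\Gamma_0$.
\end{prop}

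\begin{proof}
By Proposition \ref{prop-Phi}, it suffices to examine $\widehat K=V^{-1}\circ K=c\circ\Phi^{-1}$ near a point $\Phi(0,I_*,X_*)$ with $I_*\in Z$.

Suppose that $\Lambda>0$ at $(0,I_*,X_*)$. Then $DU$ and $\partial_IH$ vanish near this point, because their supports are narrow. So $Y=H(c,I_*,X)$ there. This is a smooth function of $(c,X)$ near $(0,X_*)$ with positive derivative in $c$, since $\partial_yK_\pm\geq v+\frac23\eps>0$ if $x_*\in N_\pm$, and $H=h$ nearby otherwise. Hence $\widehat K$ is smooth near $\Phi(0,I_*,X_*)$, and $\partial_y\widehat K>0$.

Suppose that $\Lambda=0$, which means that the point lies in $\Gamma_0$. Near it and off $\Gamma$,
\[ \widehat K=K^*_\pm-R\circ\Phi^{-1}. \]
By Corollary \ref{cor-flat} and Proposition \ref{prop-Phi} (i), $R\circ\Phi^{-1}$ and all its derivatives tend to zero on approaching $\Gamma$. By (E) and continuity, $\widehat K$ is smooth near the point, and $d\widehat K=dK^*_\pm$ at it. There we have $y=0$, $Q_\pm=I_*$, $v=0$, $dv=0$ and $\mu=0$. Thus $dK^*_\pm=0$ by (\ref{Kstar}).
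\end{proof}

\section{Periodic orbits}\label{sec-orbits}

In this section, we regard $K$ as a family of Hamiltonians on $T^*\T^4$ and prove the results of the introduction.

\subsection{A compactly supported modification of a translation}

Let $p=(p_0,p_1,p_2,p_3)$ be the momenta conjugate to $X=(t,\theta_1,\theta_2,s)$, so that $\dot X=\partial_pK$. Let $u\in\R$ be a parameter. Put
\[ L(p)=p_0+\alpha_1p_1+\alpha_2p_2+\beta p_3 . \]

\begin{thm}\label{thm-local}
There is a smooth function $f_\tau(X,p,u)$ with compact support in $[0,1]\times T^*\T^4\times\R$ such that the time-one map of $L+f_\tau(\cdot,\cdot,u)$ has the following properties. For $u\neq0$, it has no periodic point. For $u=0$, it has exactly $2m_k$ orbits of minimal period $q_k$ for each $k$, and no other periodic point.
\end{thm}

\begin{proof}
\textit{Step 1.} Let $G$ be a primitive of $\nu$. We use the global coordinates
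\[ y=L(p)-\eta^{-1}G(\eta p_3),\qquad P=(\eta p_1,\eta p_2,\eta p_3,u) \]
to regard $K$ as a smooth function on $T^*\T^4\times\R$. Let $\phi_K^\tau$ be its Hamiltonian flow, with $u$ fixed. Let $\psi^\tau$ be the flow of $\eta^{-1}G(\eta p_3)$. It sends $s$ to $s+\tau\nu(P_3)$ and fixes the other coordinates. By Lemma \ref{lem-nu}, adapted functions are invariant under $\psi=\psi^1$. In particular, $\psi$ commutes with $\phi_K^\tau$.

The isotopy $\psi^\tau\circ\phi_K^\tau$ is generated by $\eta^{-1}G(\eta p_3)+K\circ\psi^{-\tau}$. Since $K=y$ outside a compact set, this Hamiltonian has the form $L+f_\tau$ with $f$ compactly supported. Its time-one map is $\phi=\psi\circ\phi_K^1$.

\textit{Step 2.} Let $(c,I)\notin\Sigma$. By Proposition \ref{prop-Phi} (ii), $G(P_3)-G(I_3)=\nu(I_3)(P_3-I_3)$ on the torus $\Phi(\{(c,I)\}\times\T^4)$. It follows that this torus is given by
\[ u=I_4,\qquad p=\xi(c,I)+\partial_XS, \]
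where
\[ \xi=\eta^{-1}\bigl(\eta V(c)-\alpha_1I_1-\alpha_2I_2-\beta I_3+G(I_3),\ I_1,\ I_2,\ I_3\bigr). \]
It is Lagrangian and lies in $\{K=V(c)\}$, so it is invariant under $\phi_K^\tau$. Differentiating $K(X,\xi+\partial_XS,I_4)=V(c)$ with respect to $I_i$ for $i=1,2$, we find along every trajectory in this torus
\[ \frac{d}{d\tau}\bigl(\theta_i-\alpha_it+\eta\,\partial_{I_i}S\bigr)=0 . \]
Since $\partial_IS\in\cS^{1/2}$, the function $\varpi=\eta(\partial_{I_1}S,\partial_{I_2}S)\circ\Phi^{-1}$ extends continuously over $\Gamma$. It is adapted. Let $(\Delta t,\Delta\theta)\in\R^3$ be the increment of $x$ along the trajectory from a point $z$ to $\phi^N_K(z)$. We have shown that
\begin{equation}\label{deviation}
\Delta\theta-\alpha\,\Delta t=\varpi(z)-\varpi(\phi_K^N(z))
\end{equation}
for $z\notin\Gamma$. The complement of $\Gamma$ is dense, so (\ref{deviation}) holds for all $z$.

\textit{Step 3.} Suppose that $\phi^N(z)=z$ with $N\geq1$. Then $\phi_K^N(z)=\psi^{-N}(z)$. This point has the same $x$ and the same $\varpi$ as $z$. Hence $(\Delta t,\Delta\theta)\in\Z^3$ and $\Delta\theta=\alpha\,\Delta t$, which forces $\Delta t=0$. On the other hand, $\dot t=\partial_yK\geq0$. By Proposition \ref{prop-smooth}, $z\in\Gamma_0$.

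On $\Gamma_0$ we have $\phi=\psi$. By Lemma \ref{lem-eps} (ii), $\Gamma_0$ lies in $\{u=0\}$ and consists of the following $\psi$-invariant sets.
\begin{itemize}
\item Two circles with $P_3=0$. On them $\psi$ rotates $s$ by the irrational number $\nu(0)$, so they contain no periodic point.
\item For each $k$, a set of $2m_kq_k$ points with $P_3\in J_k$. On it $\psi$ rotates $s$ by a fraction with exact denominator $q_k$, so it splits into $2m_k$ orbits of minimal period $q_k$.\qedhere
\end{itemize}
\end{proof}

\subsection{Complex projective spaces}\label{subsec-cpn}

Let $n\geq4$. On $\C^n$, let $A_j=\pi|z_j|^2$ and $\vartheta_j\in\T$ be the action and angle coordinates. Put
\[ (a_1,a_2,a_3,a_4)=(1+\alpha_1+\alpha_2,\ \alpha_1,\ \alpha_2,\ \beta), \]
and choose $a_5,\dots,a_n$ so that $1,a_2,\dots,a_n$ are linearly independent over $\mathbb{Q}$. Then all $a_j$ and all $a_i-a_j$ with $i\neq j$ are irrational. Let $\mathcal{R}_a^\tau$ be the flow of $\sum a_jA_j$.

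\begin{prop}\label{prop-Cn}
There is a compactly supported Hamiltonian diffeomorphism $\phi'$ of $\C^n$ such that the periodic orbits of $\phi=\mathcal{R}_a^1\circ\phi'$ are the origin and, for each $k$, exactly $2m_k$ orbits of minimal period $q_k$. The Hamiltonian generating $\phi'$ can be supported in any ball about the origin.
\end{prop}

\begin{proof}
Identify $(\C\setminus\{0\})^4$ symplectically with an open subset of $T^*\T^4$ by
\[ \vartheta=(t+\theta_1+\theta_2,\ \theta_1,\ \theta_2,\ s),\qquad p=(A_1,\ A_1+A_2,\ A_1+A_3,\ A_4)-p^* . \]
We choose the constant $p^*$ so that this subset contains the supports of all $f_\tau(\cdot,\cdot,u)$. Then $L=\sum_{j\leq4}a_jA_j+\mathrm{const}$. Put $u=A_5+\dots+A_n$, with $u=0$ if $n=4$. Let $\phi$ be the time-one map of $\sum a_jA_j+f_\tau(X,p,u)$. The second term has compact support in $(\C\setminus\{0\})^4\times\C^{n-4}$, so $\phi$ has the required form.

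On the complement of this open set, $\phi=\mathcal{R}_a^1$, whose only periodic point is the origin. On the open set, $u$ is conserved and $(X,p)$ follows the flow of Theorem \ref{thm-local}. So a periodic point must satisfy $u=0$, that is, $z_5=\dots=z_n=0$, and the periodic orbits are those of that theorem. Finally, conjugation by $z\mapsto\rho z$ preserves $\mathcal{R}_a^1$ and replaces a Hamiltonian $f'_\tau(z)$ of $\phi'$ with $\rho^2f'_\tau(z/\rho)$. This shrinks the support.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The complement of a coordinate hyperplane in $\C P^n$ is $\T^n$-equivariantly symplectomorphic to an open ball in $\C^n$. Take $\phi'$ supported in this ball. Then $\phi$ extends to a Hamiltonian diffeomorphism of $\C P^n$, which agrees with the rotation near the hyperplane. Since the differences $a_i-a_j$ are irrational, the periodic points in the hyperplane are its $n$ coordinate points. Together with the origin, they are the $n+1$ fixed points.
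\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-main}]
For (i), take $m_k=1$ and an increasing sequence $q_k\geq2^k$ such that $f\geq2k$ on $[q_k,\infty)$. For (ii), take $q_0=0$, $q_k=k+\lfloor e^{\sqrt k}\rfloor$ and $m_k=\lceil(q_k^a-q_{k-1}^a)/2\rceil$ for $k\geq1$. Then $\cP_\phi(T)=q_k^a+O(k)$ for $q_k\leq T<q_{k+1}$. The claim follows from $q_{k+1}/q_k\to1$ and $k/q_k^a\to0$.
\end{proof}

\subsection{Convex hypersurfaces}\label{subsec-convex}

We realize $\phi$ as a return map. This is a familiar procedure; compare \cite{abhs} in dimension three.

\begin{proof}[Proof of Theorem \ref{thm-convex}]
We construct the hypersurface in $\C\times\C^n$ for $n\geq4$. Let $f'_\tau$ be a compactly supported Hamiltonian which generates the map $\phi'$ of Proposition \ref{prop-Cn}. After reparameterizing time, it vanishes for $\tau$ near $0$ and $1$. For a large integer $N$ and a small $\rho>0$, put $b_j=a_j+N$ and
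\[ e_\tau(z)=\rho^2f'_\tau\bigl(\mathcal{R}_b^{-\tau}z/\rho\bigr)\qquad(0\leq\tau\leq1), \]
extended periodically in $\tau$. Since $\mathcal{R}_b^1=\mathcal{R}_a^1$, the time-one map of $\sum b_jA_j+e_\tau$ is conjugate to $\phi$ by the scaling $z\mapsto\rho z$. Let $(A_0,\vartheta_0)$ be the action and angle of the first coordinate $z_0$, and define
\[ F(z_0,z)=A_0+\sum_{j=1}^nb_jA_j+e_{\vartheta_0}(z),\qquad \mathcal{M}=\{F=1\}. \]
The last term is $O(\rho^2)$ and is supported where $|z|=O(\rho)$. So $\mathcal{M}$ differs from an ellipsoid only where $A_0$ is close to $1$, and $F$ is smooth near $\mathcal{M}$. There, the Hessian of the last term in $z$ is bounded independently of $N$ and $\rho$. For fixed $N$, its first derivatives and its other second derivatives tend to $0$ with $\rho$. We choose first $N$ large and then $\rho$ small. Then $\mathcal{M}$ is a sphere which is $C^1$-close to the ellipsoid, and the Hessian of $F$ is positive definite along it.

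The closed characteristics of $\mathcal{M}$ are the periodic orbits of the Hamiltonian flow of $F$ on $\mathcal{M}$. On the invariant set $\{z_0=0\}$, the flow is linear and the ratios $b_i/b_j$ with $i\neq j$ are irrational. So this set contains exactly $n$ closed orbits. On its complement, $\dot\vartheta_0=1$, and the return map to $\{\vartheta_0=0\}$ is the above conjugate of $\phi$, restricted to $\{\sum b_jA_j<1\}$. For small $\rho$, this domain contains all its periodic points. The origin gives one more circle, and each orbit of minimal period $q_k$ gives a prime closed characteristic of period $q_k$.

The action of such an orbit is the integral over one period of the derivative of $F$ along the radial Liouville vector field. On $\mathcal{M}$, this derivative is $1+O(\rho^2)$. Hence the action lies between $q_k/2$ and $2q_k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{abhs}
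A.~Abbondandolo, B.~Bramham, U.~Hryniewicz, and P.~Salom\~ao.
\newblock Sharp systolic inequalities for Reeb flows on the three-sphere.
\newblock {\em Invent. Math.}, 211:687--778, 2018.

\bibitem{albach}
B.~Albach.
\newblock Quadratic growth of geodesics on the two-sphere.
\newblock Preprint, 2025.

\bibitem{aho}
B.~Albach, U.~Hryniewicz, and A.~Oancea.
\newblock Contribution to {\em Open problems in billiards and quantitative symplectic geometry}.
\newblock arXiv:2602.12896, 2026.

\bibitem{cgg}
E.~\c{C}ineli, V.~L. Ginzburg, and B.~Z. G\"urel.
\newblock On the Hofer--Zehnder conjecture for Reeb flows without symmetry.
\newblock arXiv:2611.17542, 2026.

\bibitem{fp}
R.~Fernandes and J.~Pering.
\newblock On the growth rate of Reeb orbits on star-shaped hypersurfaces.
\newblock arXiv:2605.12463, 2026.

\bibitem{franks}
J.~Franks.
\newblock Geodesics on $S^2$ and periodic points of annulus homeomorphisms.
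\newblock {\em Invent. Math.}, 108:403--418, 1992.

\bibitem{fh}
J.~Franks and M.~Handel.
\newblock Periodic points of Hamiltonian surface diffeomorphisms.
\newblock {\em Geom. Topol.}, 7:713--756, 2003.

\bibitem{ginzburg}
V.~L. Ginzburg.
\newblock A smooth counterexample to the Hamiltonian Seifert conjecture in $\R^6$.
\newblock {\em Internat. Math. Res. Notices}, (13):641--650, 1997.

\bibitem{gg}
V.~L. Ginzburg and B.~Z. G\"urel.
\newblock Hyperbolic fixed points and periodic orbits of Hamiltonian diffeomorphisms.
\newblock {\em Duke Math. J.}, 163:565--590, 2014.

\bibitem{herman}
M.~R. Herman.
\newblock Examples of compact hypersurfaces in $\R^{2p}$, $2p\geq6$, with no periodic orbits.
\newblock In {\em Hamiltonian systems with three or more degrees of freedom}. Kluwer, Dordrecht, 1999.

\bibitem{hz}
H.~Hofer and E.~Zehnder.
\newblock {\em Symplectic invariants and Hamiltonian dynamics}.
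\newblock Birkh\"auser, Basel, 1994.

\bibitem{moser}
J.~Moser.
\newblock Convergent series expansions for quasi-periodic motions.
\newblock {\em Math. Ann.}, 169:136--176, 1967.

\bibitem{oxtoby}
J.~C. Oxtoby.
\newblock Stepanoff flows on the torus.
\newblock {\em Proc. Amer. Math. Soc.}, 4:982--987, 1953.

\bibitem{shelukhin}
E.~Shelukhin.
\newblock On the Hofer--Zehnder conjecture.
\newblock {\em Ann. of Math. (2)}, 195:775--839, 2022.

\bibitem{wilson}
F.~W. Wilson.
\newblock On the minimal sets of non-singular vector fields.
\newblock {\em Ann. of Math. (2)}, 84:529--536, 1966.

\end{thebibliography}

\end{document}
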